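\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Mlin}{M^{\star}_{\mathrm{lin}}}

\begin{document}
\title{The Storage--Rate Tradeoff of Unconditionally Secure Broadcast Encryption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiat and Naor (1993) introduced \textit{broadcast encryption}, in which a server uses keys stored at $K$ users to send a message to an arbitrary subset of them, while any $w$ of the others together learn nothing. With unconditional security, the least key size is known when the broadcast is as long as the message, but its tradeoff with longer broadcasts has remained open. We adapt private coded caching to this problem. For long messages and a broadcast $R$ times the message length, we show that keys $(R/(R-1))^w$ times the message length suffice, whatever the number of users. We prove that this is within a factor $e$ of the best linear scheme as $K\to\infty$, for every $w$ and every $R>1$. For arbitrary schemes, we show that the optimal rate is $\Theta(w)$ at every fixed normalized key size above one, and that every fixed rate requires keys of size $2^{\Omega(\sqrt w)}$.
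\end{abstract}

\section{Introduction}
A content provider often has to reach its current subscribers over a link that everyone can hear. The receivers are given their keys in advance, before the set of subscribers is known, and some of those left out may pool their keys. Broadcast encryption \cite{Berkovits,FN} is the study of this setting. Its two costs are the key size $M$ and the transmission rate $R$, both measured in units of the message length.

Consider $K$ users, coalitions of at most $w$ users, and unconditional security. At $R=1$, the basic scheme of Fiat and Naor \cite{FN} uses $M=\sum_{j\le w}\binom{K-1}{j}$, and this is optimal \cite{BC,KYDB}. Allowing $R>1$ reduces the storage. The best known scheme in \cite{FN}, which has a computationally secure component, uses $M=O(w\log w\log K)$ and $R=O(w^2\log^2 w\log K)$. The unconditional tradeoff was taken up by Blundo, Frota Mattos and Stinson \cite{BFS}, and further constructions appear in \cite{Stinson,SW,KRS,PGMM,WS}. Luby and Staddon \cite{LS} proved lower bounds in a combinatorial model, in which users hold subsets of a pool of keys and the transmission has a prescribed form. To our knowledge, the tradeoff for $R>1$ and general $w$ has not been determined even in order of magnitude, for linear schemes or for general ones.

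In this work, we approach the problem through the \textit{private coded caching} scheme of Ravindrakumar, Panda, Karamchandani and Prabhakaran \cite{RPKP}, which builds on \cite{MN}. That scheme encodes a file into shares indexed by subsets of users. For each subset $V$ it sends one multicast, which adds a key cached by $V$ to terms cached by smaller subsets of $V$. The members of $V$ cancel the terms they hold, and a count of shares shows that nothing else leaks. We keep this architecture and make two changes. The terms that are added now depend on who is privileged, and the keys are themselves secret-shared, so that one key can protect many multicasts.

The resulting scheme has $M=(R/(R-1))^w$, with no dependence on $K$. We prove a matching lower bound for linear schemes, which determines their tradeoff up to a factor $e$ for large populations. Nonlinear protocols for related tasks can be far better than linear ones \cite{LVW,PSM}, so we also derive lower bounds that assume nothing about the scheme. These show that our rate is order-optimal for bounded keys, and that a bounded rate forces superpolynomial keys. For nonlinear schemes with large keys a gap remains, which we state in Section~\ref{sec:disc}.

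Two lines of work are closest to ours. Ramp schemes and erasure codes were used for broadcast encryption in \cite{SW,KRS}. In particular, \cite{KRS} treats the case in which only a bounded number of users is excluded, whereas here any number may be excluded. Next, the case $w=1$ is a form of conditional disclosure of secrets, studied from a capacity viewpoint in \cite{LiSun,Sun}. Applebaum and Arkis \cite{AA} showed that it has constant cost for exponentially long secrets, and hashing extends this to coalitions at a rate that grows with $w$ \cite{FN,ABNP}. We know of no earlier scheme whose keys are independent of $K$ at a rate independent of $w$.

Section~\ref{sec:setup} sets up the problem and Section~\ref{sec:results} states the results. Section~\ref{sec:scheme} gives examples and the general scheme. Section~\ref{sec:linear} proves the lower bound for linear schemes and order-optimality, Section~\ref{sec:general} treats arbitrary schemes, and Section~\ref{sec:disc} discusses what is left open.

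\section{Problem Formulation}\label{sec:setup}
\noindent{\em Notation:} We write $[n]=\{1,\ldots,n\}$ and $\bZ_A=(Z_k:k\in A)$. All random variables take finitely many values. Throughout, $1\le w<K$.

A server is connected to $K$ users by an error-free shared link. In the \textit{placement phase}, it draws a master key $\bT$ and stores a function $Z_k$ of $\bT$ at user $k$. In the \textit{delivery phase}, it is given a uniformly distributed message $W$, independent of $\bT$ and with $H(W)>0$, and a publicly known \textit{privileged set} $P\subseteq[K]$. It transmits a function $X_P$ of $(W,\bT)$. Any randomness used during delivery is included in $\bT$. For every $P$ we require
\begin{align}
H(W\mid X_P,Z_k)&=0 &&\text{for all } k\in P,\label{eq:rec}\\
I(W;X_P,\bZ_A)&=0 &&\text{for all } A\subseteq[K]\setminus P \text{ with } |A|\le w.\label{eq:sec}
\end{align}
The choice $A=\emptyset$ covers an eavesdropper, and $w=K-1$ gives security against all coalitions. A scheme is \textit{linear} if $W$ and $\bT$ are uniform vectors over a finite field and all the $Z_k$ and $X_P$ are linear functions of them.

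\begin{mydef}
The pair $(M,R)$ is {\em achievable} if, for some message size, there is a scheme satisfying \eqref{eq:rec} and \eqref{eq:sec} with $H(Z_k)\le M\,H(W)$ for all $k$ and $H(X_P)\le R\,H(W)$ for all $P$.
\end{mydef}

Let $M^\star(R)$ be the infimum of the $M$ for which $(M,R)$ is achievable, and let $\Mlin(R)$ be the same infimum over linear schemes. Define $R^\star(M)$ analogously. For $k\in P$ we have $H(W)=I(W;Z_k\mid X_P)=I(W;X_P\mid Z_k)$, so every achievable pair has $M\ge1$ and $R\ge1$.

\section{Main Results}\label{sec:results}
Our main result is a characterization of $\Mlin(R)$ up to a constant factor. We begin with the upper bound.

\begin{theorem}\label{thm:ach}
For every $K$, every $w$ and every rational $R>1$, a linear scheme achieves rate $R$ with key size
\begin{equation}
M_C(R)\triangleq\left(1-\frac1R\right)^{-w}.
\end{equation}
Consequently $M^\star(R)\le\Mlin(R)\le M_C(R)$ for every real $R>1$.
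\end{theorem}

For instance, at $R=2$ the key size is $2^w$, compared with about $K^w/w!$ at $R=1$ for large $K$. At $R=w+1$ the key size is less than $e$.

The next result bounds every linear scheme, over any finite field and with any message length.

\begin{theorem}\label{thm:lin}
Let $\rho\triangleq(1-1/K)^w$. For every $R\ge1$,
\begin{equation}
\Mlin(R)\ge\frac{\rho}{e}\left(1-\frac{\rho}{R}\right)^{-w}.
\end{equation}
\end{theorem}

Comparing the two bounds gives order-optimality.

\begin{theorem}\label{thm:opt}
For every $R>1$,
\begin{equation}\label{eq:ratio}
1\le\frac{M_C(R)}{\Mlin(R)}\le\frac e\rho\,\exp\left(\frac{w^2}{K(R-1)}\right).
\end{equation}
The right side tends to $e$ as $K\to\infty$, and it is at most $15$ if $R\ge2$ and $K\ge w^2$. Moreover, for all $K>w$ and $R\ge2$,
\begin{equation}\label{eq:exponent}
\frac{w}{eR}-2\le\ln\Mlin(R)\le\frac{2w}{R}.
\end{equation}
\end{theorem}

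Taking $w=K-1$ in \eqref{eq:exponent}, linear schemes secure against all coalitions have optimal key size $2^{\Theta(K/R)}$, up to a constant factor. Finally, we remove the assumption of linearity.

\begin{theorem}\label{thm:gen}
Every achievable pair $(M,R)$ satisfies
\begin{equation}
\text{\rm(a)}\quad MR\ge\frac w4,\qquad\qquad \text{\rm(b)}\quad M\ge\frac1{2w}\,2^{\sqrt w/(8R)}.
\end{equation}
\end{theorem}

For $M>1$ we have $M_C(1+w/\ln M)=(1+(\ln M)/w)^w<M$. Theorems~\ref{thm:ach} and~\ref{thm:gen}(a) therefore give
\[
\frac{w}{4M}\le R^\star(M)\le1+\frac{w}{\ln M}.
\]
Thus, for each fixed $M>1$, the optimal rate over all schemes is $\Theta(w)$, uniformly in $K$. Part (b) shows that no scheme has both a bounded rate and keys of size polynomial in $w$.

\section{Achievability Scheme}\label{sec:scheme}
We first show what a direct use of subset keys achieves, then repair it in a small case, and then give the general scheme.

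\subsection{Examples}
In both examples, $W$ is a polynomial of degree less than $L=2^{K-1}$ over a large field. There is a distinct field element $\lambda_V$ for each $V\subseteq[K]$, and $W(\lambda_V)$ is the share indexed by $V$. The $L$ shares with $V\ni k$ determine $W$.

\subsubsection{One Key per Multicast}
Store a uniform symbol $T_V$ at the members of $V$, and use it to pad the share $W(\lambda_V)$. Any excluded member of $V$ can remove this pad, so the server sends only the multicasts with $V\subseteq P$. A privileged user then obtains a fraction $2^{-(K-|P|)}$ of its shares, and the message must be shortened accordingly. This is adequate when few users are excluded, in the spirit of \cite{SW,KRS}. However, the key size is exponential in the number of excluded users, even if none of them collude.

\subsubsection{A Scheme for $K=4$, $w=1$ and $M=R=2$}
Now let each key $T_U$ be a random polynomial of degree less than $2$, stored at the members of $U$. To the share indexed by $V$ we add every key $T_U$ with $V\cap P\subseteq U\subseteq V$. For $P=\{1,2\}$, two of the sixteen multicasts are
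\[
(W+T_{12}+T_{124})(\lambda_{124}),\qquad (W+T_{12}+T_{123}+T_{124}+T_{1234})(\lambda_{1234}).
\]
Users 1 and 2 hold all of these keys and recover both shares. User 3 does not hold $T_{124}$, whose values at the two points are independent and uniform, so both shares are hidden from user 3. Each user stores $16$ symbols, the server sends $16$ symbols, and $L=8$.

\subsection{General Scheme}
We now prove Theorem~\ref{thm:ach}. Write $R=b/a$ with integers $0<a<b$. For $V\subseteq[K]$, define the integers
\[
\ell_V\triangleq a^{|V|}(b-a)^{K+w-|V|},\qquad \kappa_V\triangleq\left(\frac b{b-a}\right)^{w}\ell_V=M_C(R)\,\ell_V,
\]
and let $L\triangleq a\,b^{K-1}(b-a)^w$. By the binomial theorem,
\begin{equation}\label{eq:count}
\sum_{V\ni k}\ell_V=L\quad\text{for each } k,\qquad\qquad\sum_{V}\ell_V=RL.
\end{equation}
Similarly, if $A$ and $B$ are disjoint and $|A|\le w$, then
\begin{equation}\label{eq:fit}
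\sum_{A'\subseteq A}\ell_{B\cup A'}=\left(1+\frac a{b-a}\right)^{|A|}\ell_B\le\kappa_B.
\end{equation}
Fix a field $\F_q$ with $q\ge RL$ and pairwise disjoint sets $\Lambda_V\subseteq\F_q$ with $|\Lambda_V|=\ell_V$. The message $W$ is a uniform polynomial of degree less than $L$. As in Shamir's scheme \cite{Shamir}, the share of a polynomial indexed by $V$ is its list of values on $\Lambda_V$.

In the placement phase, the server draws independent uniform polynomials $T_U$ of degree less than $\kappa_U$, one for each $U\subseteq[K]$. User $k$ stores $Z_k=(T_U:U\ni k)$. By \eqref{eq:count}, this takes $M_C(R)L$ symbols.

In the delivery phase, for every $V\subseteq[K]$ the server transmits the values on $\Lambda_V$ of the polynomial
\begin{equation}\label{eq:multicast}
W+\sum_{U:\;V\cap P\subseteq U\subseteq V}T_U .
\end{equation}
By \eqref{eq:count}, this takes $RL$ symbols in total.

{\em Recovery.} Let $k\in P$ and $V\ni k$. Every set $U$ in \eqref{eq:multicast} contains $k$, so user $k$ can subtract all the keys. It thus learns $W$ at $\sum_{V\ni k}\ell_V=L$ distinct points, and interpolates.

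{\em Secrecy.} Let $A\subseteq[K]\setminus P$ with $|A|\le w$. Condition on $W$ and on all the keys $T_U$ with $U\cap A\ne\emptyset$. These keys determine $\bZ_A$. Divide the multicasts into groups according to the set $B=V\setminus A$, and list the groups in order of nondecreasing $|B|$.

Consider a multicast $V$ in group $B$. Since $A\cap P=\emptyset$, we have $V\cap P\subseteq B\subseteq V$, so $T_B$ appears in \eqref{eq:multicast}. Any other key $T_U$ that appears and has not been fixed satisfies $U\subsetneq B$. In particular, $T_B$ appears in no earlier group. By \eqref{eq:fit}, group $B$ evaluates $T_B$ at no more than $\kappa_B$ distinct points, so these values are jointly uniform. They are also independent of all other keys. Hence the symbols of group $B$ are uniform given the earlier groups.

It follows that $X_P$ is uniform and independent of $(W,\bZ_A)$. Since $W$ is independent of $\bZ_A$, we obtain \eqref{eq:sec}. For real $R$, use rational rates increasing to $R$. This proves Theorem~\ref{thm:ach}.

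\section{Lower Bound and Order-Optimality}\label{sec:linear}
In this section we prove Theorem~\ref{thm:lin}. A short transmission must use key material that many users know, and a random coalition then knows nearly all of that material. General subspaces have no common basis in which to count this. We use instead their Harder--Narasimhan filtration \cite{HN,FW}, and derive below the properties that we need.

\subsection{Subspaces and Slopes}
Consider a linear scheme achieving $(M,R)$ with a message of $L$ symbols. Let $\Omega$ and $\Sigma$ be the spaces of linear forms in $\bT$ and in $W$. Let $\cZ_k\subseteq\Omega$ be the span of the coordinates of $Z_k$, so that $\dim\cZ_k\le ML$.

By \eqref{eq:sec} with $A=\emptyset$, the span of the coordinates of $X_P$ contains no nonzero element of $\Sigma$. It therefore equals $\{f+\varphi_P(f):f\in E_P\}$ for a subspace $E_P\subseteq\Omega$ with $\dim E_P\le RL$ and a linear map $\varphi_P:E_P\to\Sigma$. Conditions \eqref{eq:rec} and \eqref{eq:sec} give
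\begin{equation}\label{eq:linear}
\varphi_P(E_P\cap\cZ_k)=\Sigma\quad(k\in P),\qquad
\varphi_P\Big(E_P\cap\sum_{k\in A}\cZ_k\Big)=0\quad(A\cap P=\emptyset,\ |A|\le w).
\end{equation}

For a subspace $Y\subseteq\Omega$, let $\omega(Y)\triangleq\frac1K\sum_k\dim(Y\cap\cZ_k)$. We build a chain $0=\Omega_0\subsetneq\Omega_1\subsetneq\cdots\subsetneq\Omega_m=\Omega$ by choosing $\Omega_i$ to be a subspace $Y\supsetneq\Omega_{i-1}$ that maximizes the slope
\[
\frac{\omega(Y)-\omega(\Omega_{i-1})}{\dim Y-\dim\Omega_{i-1}}.
\]
Call the maximum $\mu_i$. Since $\Omega_{i+1}$ was a candidate at step $i$, we have $1\ge\mu_1\ge\cdots\ge\mu_m\ge0$. Let $G_i=\Omega_i/\Omega_{i-1}$ and $D_i=\dim G_i$. Then
\begin{equation}\label{eq:total}
\sum_i\mu_iD_i=\omega(\Omega)\le ML.
\end{equation}

Write $Y^{(i)}$ for the image of $Y\cap\Omega_i$ in $G_i$. Its dimension is $\dim(Y\cap\Omega_i)-\dim(Y\cap\Omega_{i-1})$. If a subspace $N\subseteq G_i$ has preimage $Y\subseteq\Omega_i$, then $N\cap\cZ_k^{(i)}$ is the image of $Y\cap\cZ_k$. The maximality of $\mu_i$ thus gives
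\begin{equation}\label{eq:stable}
\frac1K\sum_k\dim\big(N\cap\cZ_k^{(i)}\big)=\omega(Y)-\omega(\Omega_{i-1})\le\mu_i\dim N,
\end{equation}
with equality for $N=G_i$.

Now choose users $a_1,\ldots,a_w,j$ independently and uniformly from $[K]$, and set $P=[K]\setminus\{a_1,\ldots,a_w\}$. Define
\[
t_i\triangleq\E\dim\varphi_P(E_P\cap\cZ_j\cap\Omega_i),\qquad s_i\triangleq t_i-t_{i-1}\ge0 .
\]
In words, $s_i$ is the amount of the message that user $j$ decodes with key material of slope $\mu_i$. Since $j\in P$ with probability $\rho$, \eqref{eq:linear} gives $\sum_is_i=\rho L$.

\subsection{The Rate and Memory Constraints}
\begin{lemma}\label{lem:rate}
If $\mu_i=0$ then $s_i=0$. Further, $\sum_{i:\mu_i>0}s_i/\mu_i\le RL$.
\end{lemma}
\begin{proof}
Enlarging a subspace by $d$ dimensions enlarges its image under $\varphi_P$ by at most $d$ dimensions. Hence
\[
s_i\le\E\dim(E_P\cap\cZ_j)^{(i)}\le\E\dim\big(E_P^{(i)}\cap\cZ_j^{(i)}\big)\le\mu_i\,\E\dim E_P^{(i)},
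\]
where the last step uses \eqref{eq:stable} and the independence of $j$ and $P$. Finally, $\sum_i\dim E_P^{(i)}=\dim E_P\le RL$.
\end{proof}

\begin{lemma}\label{lem:mem}
For all $i\in[m]$ and $r\in[w]$,
\[
\sum_{h\le i}D_h(1-\mu_h)^r\ge(w-r+1)\sum_{h\le i}s_h .
\]
\end{lemma}
\begin{proof}
Fix $i$ and put $a_{w+1}=j$. For $n\le w+1$, let
\[
B_n=\sum_{c\le n}(\cZ_{a_c}\cap\Omega_i),\qquad y_n=\E[\dim\Omega_i-\dim B_n].
\]
We bound $y_r$ from both sides.

Let $n\le w$ and $Y=E_P\cap\cZ_j\cap\Omega_i$. By \eqref{eq:linear}, $\varphi_P$ vanishes on $Y\cap B_n$. Therefore
\[
\dim\big(B_n+(\cZ_j\cap\Omega_i)\big)-\dim B_n\ge\dim Y-\dim(Y\cap B_n)\ge\dim\varphi_P(Y).
\]
The tuple $(a_1,\ldots,a_n,j)$ has the same law as $(a_1,\ldots,a_{n+1})$, so taking expectations gives $y_n-y_{n+1}\ge t_i$. Summing over $n=r,\ldots,w$ and using $y_{w+1}\ge0$, we get $y_r\ge(w-r+1)t_i$.

For the upper bound, fix $h\le i$ and a subspace $N\subseteq G_h$. For a uniformly chosen user $a$, \eqref{eq:stable} gives
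\[
\E\dim\big(N+\cZ_a^{(h)}\big)-\dim N=\mu_hD_h-\E\dim\big(N\cap\cZ_a^{(h)}\big)\ge\mu_h(D_h-\dim N).
\]
Applying this $r$ times, the expected codimension of $\sum_{c\le r}\cZ_{a_c}^{(h)}$ in $G_h$ is at most $D_h(1-\mu_h)^r$. This sum is contained in $B_r^{(h)}$. Since $\dim\Omega_i-\dim B_r=\sum_{h\le i}(D_h-\dim B_r^{(h)})$, we conclude that $y_r\le\sum_{h\le i}D_h(1-\mu_h)^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lin}}
Let $p=\rho/R<1$ and $c=\lfloor1/p\rfloor\ge1$.

\noindent{\em Case 1: $c\ge w+1$.} Here $(1-p)^{-w}\le(1+1/w)^w<e$, and the claimed bound follows from $M\ge1$.

\noindent{\em Case 2: $c\le w$.} Apply Lemma~\ref{lem:mem} with $r=w-c+1\in[w]$. The indices with $\mu_h=1$ form an initial segment and contribute nothing to the left side of the lemma. They therefore have $s_h=0$, and we discard them. On the remaining indices, the weights $g_h=\mu_h(1-\mu_h)^{-r}$ are nonnegative and nonincreasing. By the lemma, all partial sums of $D_h(1-\mu_h)^r-cs_h$ are nonnegative. Summation by parts and \eqref{eq:total} now give
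\[
ML\ge\sum_hg_hD_h(1-\mu_h)^r\ge c\sum_hg_hs_h .
\]

If $s_h>0$, then $0<\mu_h<1$ and $g_h=\psi(1/\mu_h)$, where $\psi(x)=\frac1x\big(\frac{x}{x-1}\big)^r$. On $x>1$, the function $\psi$ is a product of positive, decreasing, convex functions, so it is decreasing and convex. The numbers $s_h/(\rho L)$ form a probability distribution, under which $1/\mu_h$ has mean at most $1/p$ by Lemma~\ref{lem:rate}. Jensen's inequality yields
\[
M\ge c\rho\,\psi(1/p)=\rho\cdot cp(1-p)^{c-1}\cdot(1-p)^{-w}.
\]
The function $x\mapsto cx(1-x)^{c-1}$ increases on $[0,1/c]$, and $1/(c+1)<p\le1/c$. Hence $cp(1-p)^{c-1}\ge(c/(c+1))^c\ge1/e$. This proves Theorem~\ref{thm:lin}.

Theorem~\ref{thm:opt} follows by a calculation, which is given in the Appendix.

\section{Lower Bounds for Arbitrary Schemes}\label{sec:general}
The preceding proof intersects subspaces, and general random variables admit no such operation. We therefore prove Theorem~\ref{thm:gen} by other means. In this section, entropies are measured in units of $H(W)$.

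Let $k\in P$ and $A\subseteq[K]\setminus P$ with $|A|\le w$. We use two consequences of the model:
\begin{align}
I(W,X_P;\bZ_{[K]}\mid\bZ_A)&=I(X_P;\bZ_{[K]}\mid W,\bZ_A)\le R,\label{eq:up}\\
I(W,X_P;Z_k\mid\bZ_A)&\ge I(W;Z_k\mid X_P,\bZ_A)=1.\label{eq:low}
\end{align}
The first holds because $W$ is independent of the keys. The second follows from \eqref{eq:rec} and \eqref{eq:sec}.

\subsection{Proof of Theorem~\ref{thm:gen}(a)}
Let $a_1,\ldots,a_K$ be a uniformly random ordering of the users, and let $A_r=\{a_1,\ldots,a_r\}$. Define $u_r=\E\,H(Z_{a_{r+1}}\mid\bZ_{A_r})$, where the expectation is over the ordering. By symmetry, $u_r$ is nonincreasing in $r$. Also $u_0\le M$, and $u_w\ge1$ by \eqref{eq:low}.

Let $s=\lceil2R\rceil\ge2$, and suppose $r+s-1\le w$. Take $P=[K]\setminus A_r$ and $Y=(W,X_P)$. For $0\le i<s$,
\[
\E\,I(Y;Z_{a_{r+i+1}}\mid\bZ_{A_{r+i}})\ge u_{r+i}-\E\,H(Z_{a_{r+i+1}}\mid Y,\bZ_{A_r})\ge u_{r+s-1}-(u_r-1),
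\]
where the last step uses \eqref{eq:low}. Summing over $i$ and using \eqref{eq:up}, we get $R\ge s(1-u_r+u_{r+s-1})$. Thus $u_r-u_{r+s-1}\ge1/2$. Applying this at $r=0,\,s-1,\,2(s-1),\ldots$ gives
\[
M\ge1+\frac12\left\lfloor\frac w{s-1}\right\rfloor\ge\frac{w}{2(s-1)}\ge\frac w{4R}.
\]

\subsection{Proof of Theorem~\ref{thm:gen}(b)}
We reveal a random privileged set one user at a time, and show that a potential drops at each step. This outline is borrowed from Nayak's bound for quantum random access codes \cite{Nayak}. We also use conditionally independent copies, as in \cite{ZY}.

Write $\bZ=\bZ_{[w]}$ and $n=\lfloor\log_2(wM)\rfloor+1$, so that $H(\bZ)\le wM<2^n\le2wM$. A \textit{pattern} $\beta\in\{0,1\}^{a-1}$, where $1\le a\le w+1$, specifies which of the users $1,\ldots,a-1$ are privileged. Given $\beta$, form $P$ by including each of the users $a,\ldots,w$ with probability $1/2$, independently of everything else, and including all users above $w$. Let $Y=(P,W,X_P)$, and let $J$ denote the keys of the users that $\beta$ excludes. From \eqref{eq:up} and \eqref{eq:low},
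\begin{equation}\label{eq:two}
I(Y;\bZ\mid J)\le R,\qquad\text{and}\qquad I(Y;Z_a\mid J)\ge\tfrac12\quad\text{if } a\le w.
\end{equation}

A \textit{chain} is a tuple $\bQ=(Q_0,\ldots,Q_n)$ in which $Q_0$ is constant, each $Q_i$ is a function of $Q_{i+1}$, and $\bZ$ is a function of $Q_n$. It is generated from $\bZ$ by a channel, so that $\bQ-\bZ-Y$ is a Markov chain. The same channel can be used with any pattern. Define
\[
\Phi_\beta(\bQ)\triangleq\sum_{i=1}^n\Big(I(Y;\bZ\mid Q_i,J)+2^{-i}I(Q_i;\bZ\mid J)\Big),\qquad\Phi^\star_\beta\triangleq\inf_{\bQ}\Phi_\beta(\bQ)\ge0.
\]
Taking $Q_n=\bZ$ and all other $Q_i$ constant shows that $\Phi_\beta^\star\le(n-1)R+1\le nR$.

\begin{lemma}\label{lem:drop}
For every pattern $\beta$ of length $a-1<w$, with extensions $\beta0$ and $\beta1$,
\[
\Phi^\star_\beta\ge\frac{\Phi^\star_{\beta0}+\Phi^\star_{\beta1}}2+\frac1{64nR}.
\]
\end{lemma}
\begin{proof}
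Fix $\epsilon>0$ and a chain with $\Phi_\beta(\bQ)\le\Phi_\beta^\star+\epsilon$. Put
\[
g_i=I(Q_i;Z_a\mid J),\qquad m_i=I(Y;Z_a\mid Q_i,J),\qquad\Gamma=\sum_{i=1}^n2^{-i}g_i .
\]

{\em Step 1: The potential drops by $\Gamma/2$.} The set $P$ is independent of $(\bZ,\bQ)$. Hence each $I(Y;\bZ\mid Q_i,J)$ is the average of its values given $a\in P$ and given $a\notin P$. In the second case, the new pattern replaces $J$ by $(J,Z_a)$. Since $Z_a$ is a function of $\bZ$, this does not increase $I(Y;\bZ\mid Q_i,J)$, and it lowers $I(Q_i;\bZ\mid J)$ by exactly $g_i$. Thus
\begin{equation}\label{eq:step1}
\Phi_\beta^\star+\epsilon\ge\tfrac12\big(\Phi^\star_{\beta0}+\Phi^\star_{\beta1}\big)+\tfrac12\Gamma .
\end{equation}

{\em Step 2: Copies of $Y$ are nearly independent.} Fix $0\le i<n$ and let $\Theta=(Q_{i+1},Z_a,J)$. Draw $Y_1,Y_2,\ldots$ from the law of $Y$ given $\Theta$, independently of each other and of all other variables given $\Theta$. Write $Y^s=(Y_1,\ldots,Y_s)$. Since $\Theta$ is a function of $Q_n$, \eqref{eq:two} gives
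\begin{equation}\label{eq:cost}
I(Y^s;Q_n\mid J)=I(Y^s;\Theta\mid J)\le s\,I(Y;\Theta\mid J)\le s\,I(Y;\bZ\mid J)\le sR .
\end{equation}
We claim that
\begin{equation}\label{eq:indep}
I(Y_{s+1};Y^s\mid Q_i,J)=I(Y;Y^s\mid Q_i,J)\le2^{1-i}sR+\epsilon .
\end{equation}
The equality holds because $(Y_{s+1},Y^s,\Theta)$ and $(Y,Y^s,\Theta)$ have the same law. For $i=0$, the inequality follows from \eqref{eq:cost} by data processing.

For $i\ge1$, replace $Q_h$ by $(Q_h,Y^s)$ for every $h\ge i$. This produces another chain. For each such $h$, the term $I(Y;\bZ\mid Q_h,J)$ falls by $I(Y;Y^s\mid Q_h,J)\ge0$. The term $I(Q_h;\bZ\mid J)$ rises by $I(Y^s;\bZ\mid Q_h,J)$, which is at most $sR$ by \eqref{eq:cost}. The potential cannot fall by more than $\epsilon$, and $\sum_{h\ge i}2^{-h}\le2^{1-i}$. This proves \eqref{eq:indep}.

{\em Step 3: $\Gamma$ is large.} For an integer $t\ge1$, the chain rule and \eqref{eq:indep} give
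\[
I(Y^t;Z_a\mid Q_i,J)\ge\sum_{s=0}^{t-1}\Big(m_i-I(Y_{s+1};Y^s\mid Q_i,J)\Big)\ge tm_i-2^{-i}Rt(t-1)-t\epsilon .
\]
On the other hand, the copies are independent given $\Theta$, so
\[
I(Y^t;Z_a\mid Q_i,J)\le I(Q_{i+1};Z_a\mid Q_i,J)+I(Y^t;Z_a\mid Q_{i+1},J)\le g_{i+1}+tm_{i+1}.
\]
Let $\gamma=1/(4nR)$ and $t=\lceil\gamma2^i\rceil$. Combining the two bounds and dividing by $t$, we obtain
\[
m_i-m_{i+1}\le\frac{2^{-i}g_{i+1}}{\gamma}+\gamma R+\epsilon .
\]
Now sum over $0\le i<n$. We have $m_0\ge1/2$ by \eqref{eq:two}, and $m_n=0$. Hence $\frac12\le2\Gamma/\gamma+\frac14+n\epsilon$, that is, $\Gamma\ge(\frac14-n\epsilon)/(8nR)$. Substituting this in \eqref{eq:step1} and letting $\epsilon\to0$ proves the lemma.
\end{proof}

Applying Lemma~\ref{lem:drop} for $w$ steps, starting from the empty pattern, gives $nR\ge w/(64nR)$. Thus $n\ge\sqrt w/(8R)$. Since $2^n\le2wM$, this proves Theorem~\ref{thm:gen}(b).

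\section{Discussion}\label{sec:disc}
All of our lower bounds use only privileged sets that omit at most $w$ users. They therefore also hold for the easier problem of revoking at most $w$ users. The scheme of Section~\ref{sec:scheme} handles every privileged set. So for linear schemes and large $K$, addressing arbitrary sets costs at most a factor $e$ more storage than revoking $w$ users at the same rate.

We have not determined the whole tradeoff for nonlinear schemes. At a fixed rate $R>1$, our results place $M^\star(R)$ between $2^{\Omega(\sqrt w)}$ and $2^{O(w)}$. The square root arises in Step 3 of Lemma~\ref{lem:drop}, which pays an error of $\gamma R$ at each of the $n$ levels. We do not know whether a nonlinear scheme can have keys of size $2^{o(w)}$.

Finally, as with the schemes of \cite{MN,RPKP,AA}, our rates require a message whose length is exponential in the number of users. The lower bounds hold at every message length. How short the message can be while the tradeoff of Theorem~\ref{thm:ach} is still approached is a separate question.

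\appendices
\section{Proof of Theorem~\ref{thm:opt}}
The left inequality in \eqref{eq:ratio} is Theorem~\ref{thm:ach}. Bernoulli's inequality gives $1-\rho\le w/K$. By Theorem~\ref{thm:lin},
\[
\frac{M_C(R)}{\Mlin(R)}\le\frac e\rho\left(\frac{R-\rho}{R-1}\right)^w=\frac e\rho\left(1+\frac{1-\rho}{R-1}\right)^w\le\frac e\rho\exp\left(\frac{w^2}{K(R-1)}\right).
\]
As $K\to\infty$, we have $\rho\to1$ and the bound tends to $e$. If $K\ge w^2$ and $K>w$, then $w/K\le1/2$, so $\rho\ge1/2$. For $R\ge2$ the bound is then at most $2e^2<15$.

For \eqref{eq:exponent}, note that $K\ge w+1$ implies $\rho\ge(w/(w+1))^w\ge1/e$. Theorem~\ref{thm:lin} then gives
\[
\ln\Mlin(R)\ge-2+\frac{w\rho}{R}\ge\frac{w}{eR}-2 .
\]
For $R\ge2$, Theorem~\ref{thm:ach} gives $\ln\Mlin(R)\le w/(R-1)\le2w/R$. This proves Theorem~\ref{thm:opt}.

\end{document}
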